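# Ordinal invariants of automatic orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Huschenbett, Kartzow, Liu and Lohrey that every tree-automatic well-founded partial order has height below $\omega^{\omega^\omega}$. We show that the Cantor normal form of a tree-automatic well-order is computable, so the isomorphism problem for tree-automatic ordinals is decidable. For well-orders, both the bound and the algorithm extend to arbitrary presentations by automata on infinite trees. In contrast, the height of a well-founded partial order is not computable, even for automata on finite words. It follows that separability of automatic relations by recognizable relations is undecidable.

## 1. Introduction

A structure is *word-automatic*, *tree-automatic* or *ω-tree-automatic* if its elements can be named by finite words, finite trees or infinite trees, respectively, so that automata recognize the set of names, the relations, and equality. A presentation is *injective* if every element has just one name.

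### Previous results

The word-automatic ordinals are those below $\omega^\omega$ [5], and the same bound holds for heights of word-automatic well-founded partial orders [5, 14]. Khoussainov, Rubin and Stephan [15] showed how to decide whether a word-automatic linear order is scattered, and how to compute the Cantor normal form of a word-automatic ordinal.

Delhommé [5] proved that the tree-automatic ordinals are those below $\omega^{\omega^\omega}$, and Huschenbett [9] extended this to a bound on Hausdorff ranks. Three basic problems remained.

1. **Heights.** Huschenbett, Kartzow, Liu and Lohrey [11] proved the bound $\omega^{\omega^\omega}$ for upwards linear well-founded partial orders. They conjectured it for all tree-automatic well-founded partial orders, for which they note that no nontrivial bound was known.

2. **Isomorphism.** Huschenbett [8] showed how to decide whether a tree-automatic ordinal is at least $\omega^\omega$; see [10] for ordinals below $\omega^{\omega^2}$. Jain, Khoussainov, Schlicht and Stephan [12] decided isomorphism when an automaton for ordinal addition is also given. They record the problem for the order alone as open.

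3. **Infinite trees.** Finkel and Todorčević [7] proved that the injectively ω-tree-automatic ordinals are those below $\omega^{\omega^\omega}$. They left the non-injective case open.

### New results

We solve all three problems.

**Theorem A.** *Every tree-automatic well-founded partial order has height less than $\omega^{\omega^\omega}$.*

The bound is optimal, since all smaller ordinals are tree-automatic.

**Theorem B.** *Given a tree-automatic linear order, one can*

1. *compute an automaton for its $\beta$-th finite condensation, for any given $\beta<\omega^\omega$;*
2. *decide whether it is scattered and, if so, compute its Hausdorff rank;*
3. *compute its Cantor normal form, if it is a well-order.*

*In particular, the isomorphism problem for tree-automatic ordinals is decidable.*

**Theorem C.** *Given an ω-tree-automatic presentation of a linear order, injective or not, one can decide whether the order is a well-order and, if so, compute a tree-automatic presentation of it. Hence the ω-tree-automatic ordinals are exactly those below $\omega^{\omega^\omega}$, and their isomorphism problem is decidable.*

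Isomorphism is undecidable for scattered tree-automatic linear orders [16]. Our last theorem shows that computing the height also becomes impossible once linearity is dropped.

**Theorem D.** *It is $\Sigma^0_1$-complete to decide whether a word-automatic well-founded partial order has finite height, even for orders of height at most $\omega$.*

Corollary 10 uses this to settle the separability and regular colourability problems left open by Barceló, Figueira and Morvan [1].

## 2. Presentations and boxes

In Sections 2–4, trees are finite labelled binary trees, including the empty tree $\emptyset$. A relation on trees is *regular* if a tree automaton recognizes the overlays (convolutions) of its tuples. Regular relations coincide effectively with those definable in monadic second-order logic (MSO).

A *presentation* is a regular preorder $\le$ on a nonempty regular set $L$. We write $<$ for its strict part and $\approx$ for its equivalence relation. The presented order is $L/{\approx}$. Presentations can effectively be made injective [4, 17]. Thus one can decide whether the presented order is finite, and whether it is well-founded [11, §2.4].

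Fix a deterministic bottom-up automaton whose state $h(s,t)$ on the pair $(s,t)$ determines whether $s\le t$ and whether $t\le s$. Let $Q$ be its state set and $n=|Q|$. We speak of an *$n$-state presentation*.

A *context* $C$ is a tree with $r\ge0$ distinguished *holes*, which are minimal nodes outside its domain. Attaching trees at the holes gives $C[t_1,\dots,t_r]$. By determinism,

$$h(C[\bar s],C[\bar t])\ \text{ depends only on } C \text{ and } h(s_1,t_1),\dots,h(s_r,t_r). \tag{1}$$

A *box* is a set $Z=C[X_1,\dots,X_r]$ with nonempty *factors* $X_i$. We identify it with $\prod_i X_i$. A *sub-box* is obtained by shrinking the factors, and a *line* by fixing all coordinates but one.

A relation $R$ is *uniform* on $Z$ if, whenever $z,z'\in Z$ agree in a coordinate, changing that common value does not affect whether $zRz'$. Parallel lines then carry the same relation.

A *cell* is a nonempty fibre of the map $t\mapsto(h(t,t),h(t,\emptyset),h(\emptyset,t))$. There are at most $n^3$ cells. By (1), $\le$ is uniform on every box whose factors are cells.

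Part (a) of the next lemma is Delhommé's decomposition [5, 11].

**Lemma 1.**

(a) *For $x,y\in L$, the sets $\{t:t<y\}$ and $[x,y]=\{t:x\le t\le y\}$ are finite unions of boxes whose factors are cells and whose holes lie outside $\operatorname{dom}x\cup\operatorname{dom}y$.*

(b) *Given a regular set $K$ and finitely many regular binary relations, every box is a finite union of sub-boxes on which the relations are uniform and membership in $K$ is constant.*

*Proof.* (a) Take $t$ in the given set and cut it at the minimal nodes of its domain outside $\operatorname{dom}x\cup\operatorname{dom}y$. Replacing each removed subtree by a tree from the same cell preserves $h(x,t)$ and $h(t,y)$. This gives a box that contains $t$ and lies in the set. Only finitely many boxes arise.

(b) Take deterministic automata for $K$ and for the relations. Partition each factor according to their states on $t$ and on $(t,t)$, respectively. ∎

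## 3. Heights of well-founded partial orders

For a binary relation $R$ on a nonempty set, put

$$\operatorname{rk}(y)=\sup\{\operatorname{rk}(x)+1:xRy\},\qquad \operatorname{ht}(R)=\sup_y(\operatorname{rk}(y)+1).$$

Here $\operatorname{rk}(y)=\infty$ if an infinite descending sequence starts at $y$. Write $\oplus$ and $\otimes$ for natural sum and natural product. The ordinals below $\omega^{\omega^k}$ are closed under both. We use two known bounds.

* **Union bound** [14, Lemma 3.3]. If a well-founded partial order is covered by subsets of heights $\alpha_1,\dots,\alpha_m$, its height is at most $\alpha_1\oplus\dots\oplus\alpha_m$.
* **Superposition bound** (Delhommé [6]; Blass and Gurevich [3]). If a transitive relation is the union of well-founded relations of heights $\alpha_1,\dots,\alpha_m$ on the same set, its height is at most $\alpha_1\otimes\dots\otimes\alpha_m$.

An example in [11] shows that a box can have large height although all its lines are antichains. We therefore replace the orders on lines by the relations belonging to individual automaton states. These need not be transitive or well-founded.

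**Lemma 2.** *Let $r\ge1$, and define $\bar x\,R\,\bar y$ to mean that $x_iR_iy_i$ for all $i\le r$. Then $\operatorname{ht}(R)=\min_i\operatorname{ht}(R_i)$.*

*Proof.* The projections preserve the relations, so $\operatorname{ht}(R)\le\operatorname{ht}(R_i)$ for every $i$. Conversely, we show by induction on $\gamma$ that if $\operatorname{rk}(y_i)\ge\gamma$ for all $i$, then $\operatorname{rk}(\bar y)\ge\gamma$. For each $\delta<\gamma$, choose $x_iR_iy_i$ with $\operatorname{rk}(x_i)\ge\delta$. Then $\bar xR\bar y$, and $\operatorname{rk}(\bar x)\ge\delta$ by induction. ∎

**Proof of Theorem A.** For a cell $X$ and a state $q$, let

$$R_{X,q}=\{(s,t)\in X^2:h(s,t)=q\}.$$

Let $H$ be the set of heights of these relations. Then $|H|\le n^4$.

Suppose that some $y\in L$ has rank $\theta=\omega^{\omega^k}$. We claim that $\theta\in H$. The set $\{t:t<y\}$ has height $\theta$. By Lemma 1(a) and the union bound, it contains a box $Z=C[X_1,\dots,X_r]$ of height $\theta$ whose factors are cells.

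By (1), the relation $<$ on $Z$ is a finite union of direct products

$$R_{X_1,q_1}\times\dots\times R_{X_r,q_r}.$$

Each of these is contained in $<$, so it is well-founded of height at most $\theta$. By the superposition bound, one of them has height exactly $\theta$. By Lemma 2, so does one of its factors. This proves the claim.

Every ordinal below the height of $L$ is the rank of an element. Since $H$ cannot contain $n^4+1$ different ordinals, the height of $L$ is at most $\omega^{\omega^{n^4}}$. ∎

## 4. Computing Hausdorff ranks and Cantor normal forms

### 4.1. Ranks of linear orders

The *finite condensations* $\sim_\beta$ of a linear order $A$ are defined as follows. The relation $\sim_0$ is equality. We have $x\sim_{\beta+1}y$ if the closed interval between $x$ and $y$ meets only finitely many $\sim_\beta$-classes. At limits we take unions. All classes are convex.

The *rank* $\rho(A)$ is the least $\beta$ for which $A/{\sim_\beta}$ is finite, or $\infty$ if there is none. The order is scattered if and only if $\rho(A)<\infty$. For a nonzero ordinal, $\rho$ is the leading exponent of its Cantor normal form. For total preorders, these notions refer to the associated linear order.

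We use the following standard facts; see [9, 15, 19].

* **(R1)** Condensation commutes with restriction to convex subsets. For $x\le y$ and $\beta\ge1$, we have $x\sim_\beta y$ iff $\rho([x,y])<\beta$. Condensing $\beta$ times and then $\gamma$ times is condensing $\beta+\gamma$ times. Thus $\rho(A)=\beta+\rho(A/{\sim_\beta})$ whenever $\beta\le\rho(A)<\infty$.
* **(R2)** For subsets $A,A'$ of a linear order, $\rho(A\cup A')=\max(\rho(A),\rho(A'))$.
* **(R3)** Let $A=\sum_{j\in J}A_j$ be an ordered sum of nonempty orders. If all $\rho(A_j)\le\beta$, then $\rho(A)\le\beta+\rho(J)$. If all $\rho(A_j)\ge\beta$, then $\rho(A)\ge\beta+\rho(J)$.
* **(R4)** If $\beta<\rho(A)<\infty$, some closed interval of $A$ has rank exactly $\beta$.

For the first half of (R3), note that $A/{\sim_\beta}$ embeds in a $J$-indexed sum of nonempty finite orders, which has rank $\rho(J)$. For the second half, no $\sim_\beta$-class meets three summands, so $J$ is a union of two sets that embed in $A/{\sim_\beta}$. For (R4), take endpoints in two adjacent classes of the infinite scattered order $A/{\sim_\beta}$.

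The next lemma is essentially Huschenbett's [9]. We include a proof because we need it for preorders, and without assuming that the box is scattered.

**Lemma 3.** *Suppose a regular relation $\le$ is a uniform total preorder on a box $Z$, and the lines in the $r$ directions have ranks $\beta_1,\dots,\beta_r<\infty$. Then $\rho(Z)\le\beta_1\oplus\dots\oplus\beta_r$.*

*Proof.* By induction on $r$, it suffices to treat a uniform total preorder on a countable product $A\times B$ in which the comparison of $(a,b)$ with $(a',b')$ depends only on the colours of $(a,a')$ and $(b,b')$ under two finite colourings. In our case the colours are tuples of automaton states. Passing to representatives, we may assume that $A$ and $B$ are linearly ordered.

We prove $\rho(A\times B)\le\beta:=\rho(A)\oplus\rho(B)$ by induction on $\beta$. By (R2), we may split either factor into finitely many pieces. Finite pieces are immediate, and pieces of smaller rank are covered by induction.

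Split $A$ into its $\sim_{\rho(A)}$-classes and split each class at a point. We may then assume that $A$ has exactly one endpoint and that all its closed intervals have rank less than $\rho(A)$. Do the same for $B$.

Choose strictly monotone sequences $(a_i)$ and $(b_i)$ that are unbounded towards the open ends. By Ramsey's theorem, we may assume that for $i\ne j$ the colours of $(a_i,a_j)$ and $(b_i,b_j)$ depend only on whether $i<j$. After splitting off pieces of smaller rank, we may assume that $a_0$ and $b_0$ are the endpoints.

For terms $a<a'$ and $b<b'$ of the two sequences, comparing $(a,b')$ with $(a',b)$ always has the same outcome. It is not a tie, since two choices of $a'$ would then give equivalent points on a line. By symmetry between the factors, assume $(a,b')<(a',b)$. Any two points of $B$ lie between two terms of $(b_i)$, so

$$(a,y)<(a',y')\qquad\text{for all terms }a<a'\text{ and all }y,y'\in B.$$

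Let $A_i$ be the closed interval between $a_i$ and $a_{i+1}$. By induction, $\rho(A_i\times B)<\beta$. The sets $A_i\times B$ with $i$ even form an ordered sum indexed by $\omega$ or its reverse. Every closed interval of this sum has rank below $\beta$, so the sum has rank at most $\beta$ by (R1). The same holds for odd $i$, and (R2) finishes the proof. ∎

### 4.2. Condensations are regular

Fix an $n$-state presentation $(L,\le)$ of a linear order and an ordinal $\kappa=\omega^k$ with $k\in\mathbb N$.

If $X$ is a cell and $C$ a one-hole context with $C[X]\subseteq L$, then comparing $C[s]$ with $C[s']$ defines a total preorder on $X$. We call it a *basic order*. By (1), it is determined by $X$ and a subset of $Q$. So there are at most

$$N=n^3\,2^n$$

basic orders. We can compute presentations of all of them by computing the maps $Q\to Q$ induced by contexts.

**Lemma 4.** *A closed interval has rank at least $\kappa$ iff it contains a line $C[X]$ carrying a basic order of rank at least $\kappa$. The relation $\sim_\kappa$ is regular, and an automaton for it can be computed once we know which basic orders have rank at least $\kappa$.*

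*Proof.* The ordinals below $\kappa$ are closed under $\oplus$. So if $\rho([x,y])\ge\kappa$, then Lemma 1(a), (R2) and Lemma 3 give such a line, with its hole outside $\operatorname{dom}x\cup\operatorname{dom}y$. The converse follows from (R2).

When the hole lies outside these domains, $C[X]\subseteq[x,y]$ holds as soon as one member of $C[X]$ lies in $[x,y]$. Hence $\rho([x,y])\ge\kappa$ is equivalent to the following condition: some tree in $[x,y]$ has the form $C[s]$, with the hole outside $\operatorname{dom}x\cup\operatorname{dom}y$, where $C$ and the cell of $s$ determine a basic order of rank at least $\kappa$. Given the list of those basic orders, this is an MSO condition on $x,y$. Now apply (R1). ∎

The coarser preorder ${\le}\cup{\sim_\kappa}$ is again a presentation on $L$. By iteration, all the relations $\sim_{\kappa\cdot j}$ with $j\in\mathbb N$ are regular.

### 4.3. A gap theorem

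To make Lemma 4 effective, we show that an order which survives a computable number of $\kappa$-condensations survives every finite number of them.

A *tower of size $m$* is a box $C[Y_1,\dots,Y_m]\subseteq L$, with a linear order of rank at least $\kappa$ on each $Y_i$, such that $C[\bar y]<C[\bar y']$ whenever $\bar y$ is lexicographically smaller than $\bar y'$. Any order of priority among the holes is allowed.

**Lemma 5.** *If $L$ contains a tower of size $m=2^{64^n}$, then $\rho(L)\ge\kappa\cdot\omega$.*

*Proof.* Put $p=8^n$, so that $m=2^{p^2}$. Walk down from the root of the context, always entering a child that contains at least half of the remaining holes, until one hole remains. At least $p^2$ nodes on this path have a hole on the side not taken. Choose one such hole for each of these nodes.

By the Erdős–Szekeres theorem, $p$ of the chosen holes have priorities that are monotone along the path. Fix all other coordinates. Cutting the path into pieces and renumbering, we obtain a tower whose elements have the form

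$$D_p(y_p)[\cdots D_2(y_2)[D_1(y_1)[t]]\cdots],\qquad y_i\in Y_i.$$

Here $t$ is fixed, and $D_i(y)$ is a one-hole context whose hole does not depend on $y$. Priority either increases with $i$ throughout or decreases with $i$ throughout.

For $\bar y\in Y_1\times\dots\times Y_i$, let $t_{\bar y}$ be the tree formed by $t$ and the first $i$ layers. Let

$$S_i\subseteq Q\times\{<,=,>\}$$

consist of all pairs $(h(t_{\bar y},t_{\bar y'}),\sigma)$, where $\sigma$ is the lexicographic comparison of $\bar y$ with $\bar y'$. Adding a layer determines the new state from the old state and the two new coordinates. It likewise determines the new comparison from the old comparison and the two new coordinates. So $S_i=\Phi_i(S_{i-1})$, where the map $\Phi_i$ depends only on the $i$-th layer and the direction of priority.

There are only $2^{3n}=p$ possible sets, so $S_a=S_b$ for some $0\le a<b\le p$. Repeat layers $a+1,\dots,b$ any number of times, with independent coordinates and with priorities still monotone. The final set is still $S_p$. Whenever $(q,<)\in S_p$, the state $q$ certifies strict inequality in $L$. So the enlarged family is again a tower.

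Thus $L$ contains towers of arbitrarily large size $\ell$. By (R3), such a tower has rank at least $\kappa\cdot\ell$. ∎

**Theorem 6 (gap theorem).** *Let $m=2^{64^n}$ and $g(n)=m^{2N+3}$. For every $n$-state presentation of a linear order and every $k\in\mathbb N$,*

$$\rho(L)>\omega^k\cdot g(n)\quad\Longrightarrow\quad\rho(L)\ge\omega^{k+1}.$$

*Proof.* Suppose that $\kappa\cdot g(n)<\rho(L)<\kappa\cdot\omega$. We construct a tower of size $m$, contradicting Lemma 5.

Say that an order $A$ has *degree* $d\in\mathbb N$ if $\kappa d\le\rho(A)<\kappa(d+1)$. Every suborder of $L$ has a degree, and degrees add when we take natural sums of ranks.

*Step 1: a box of large degree whose lines have small degree.* Among the $N+1$ intervals $(m^{2i+1},m^{2i+3}]$ with $0\le i\le N$, one contains the degree of no basic order. Write it as $(d,M]$ and put $w=md$. Then $d\ge2$ and $M=mw\le g(n)$.

By (R4), some closed interval $I$ of $L$ has rank exactly $\kappa M$. For $0\le j\le m$, let $E_j$ be the regular equivalence $\sim_{\kappa wj}$.

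Apply both parts of Lemma 1 and then (R2). This gives a box $Z=C[X_1,\dots,X_r]\subseteq I$ of rank $\kappa M$ on which $\le$ and all the $E_j$ are uniform. Each line of $Z$ is a suborder of a basic order that embeds in $I$. That basic order has degree at most $M$, hence at most $d$. So every line of $Z$ has degree at most $d$.

*Step 2: many coordinates act between $E_j$ and $E_{j+1}$.* Fix $j<m$. We claim that at least $m$ coordinates $i$ admit a set $Y\subseteq X_i$ of rank at least $\kappa$ with the following property:

> $(*_j)$ At any point of $Z$, changing coordinate $i$ from one element of $Y$ to another changes the $E_j$-class and preserves the $E_{j+1}$-class.

Every $E_j$-class has rank at most $\kappa wj$. Also $\rho(I/E_{j+1})=\kappa(M-w(j+1))$ by (R1). If we had $\rho((Z\cap K)/E_j)\le\kappa(w-1)$ for every $E_{j+1}$-class $K$, then two applications of (R3) would give

$$\rho(Z)\le\kappa wj+\kappa(w-1)+\kappa(M-w(j+1))=\kappa(M-1),$$

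which is false. So for some class $K$, the order $(Z\cap K)/E_j$ has degree at least $w-1$.

The class $K$ is regular. By Lemma 1(b) and (R2), there is a sub-box $Z'\subseteq Z\cap K$ such that $Z'/E_j$ has degree at least $w-1$. Apply Lemma 3 to the preorder ${\le}\cup E_j$ on $Z'$. Modulo $E_j$, the degrees of the lines in the $r$ directions sum to at least

$$w-1=md-1>(m-1)d.$$

Each of these degrees is at most $d$, so at least $m$ of them are positive. In each such direction, let $Y$ be a set of representatives of the $E_j$-classes on a line of $Z'$. Then $(*_j)$ holds on that line, and by uniformity it holds throughout $Z$. This proves the claim.

*Step 3: the tower.* By the claim, we can choose distinct coordinates $i_0,\dots,i_{m-1}$ and sets $Y_j\subseteq X_{i_j}$ of rank at least $\kappa$ satisfying $(*_j)$. Fix all other coordinates.

Consider $\bar y,\bar y'\in\prod_jY_j$, and suppose that $y_j<y'_j$ at the greatest index $j$ where they differ. Changing $y_j$ to $y'_j$ moves the point to a strictly higher $E_j$-class. Changing a coordinate of index $l<j$ preserves the $E_{l+1}$-class, and therefore the $E_j$-class. Since the $E_j$-classes are convex, the point given by $\bar y$ lies strictly below the point given by $\bar y'$. We have found a tower of size $m$. ∎

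### 4.4. Proof of Theorem B

By recursion on $k$, we give a procedure that decides, for any presentation of a linear order, whether $\rho(L)\ge\omega^k$.

For $k=0$, this asks whether the presented order is infinite.

Suppose we have the procedure for $k$. Applying it to the basic orders and using Lemma 4, we can compute $\sim_{\omega^k}$ for any presentation. Given an $n$-state presentation, perform this condensation $g(n)$ times, where $n$ remains the original number of states. The resulting order is infinite iff $\rho(L)>\omega^k\cdot g(n)$. By Theorem 6, this holds iff $\rho(L)\ge\omega^{k+1}$. This is the procedure for $k+1$.

(1) Every $\beta<\omega^\omega$ is a finite sum of ordinals $\omega^k$. Perform the corresponding condensations in turn.

(2) Suppose $L$ is scattered and $\rho(L)>\omega^N$. By (R4) and Lemma 4, there is a basic order of rank exactly $\omega^k$ for each $k=0,\dots,N$. This is impossible, as there are at most $N$ basic orders. Hence $L$ is scattered iff $\rho(L)<\omega^{N+1}$, which is decidable.

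A finite order has rank $0$. If $L$ is infinite and scattered, find the $k$ with $\omega^k\le\rho(L)<\omega^{k+1}$. Then

$$\rho(L)=\omega^k+\rho(L/{\sim_{\omega^k}}),$$

and the quotient has strictly smaller rank. Recursion therefore terminates and computes $\rho(L)$. The other usual convention for Hausdorff rank, which requires a single class, gives $\rho(L)$ or $\rho(L)+1$. Part (1) decides which.

(3) If $L$ is a well-order, compute $\beta=\rho(L)$ and $\sim_\beta$. The first $\sim_\beta$-class is an effectively regular initial segment of type $\omega^\beta$. Output $\omega^\beta$, delete this segment, and repeat until nothing remains. This lists the finitely many terms of the Cantor normal form. ∎

## 5. Well-orders on infinite trees

In this section, trees are labellings of the full infinite binary tree, and $\le$ is an MSO-definable total preorder on an MSO-definable set $L$ of trees. A tree is *regular* if it has finitely many distinct subtrees.

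We use Rabin's theorems [18]. MSO on the binary tree is decidable and effectively equivalent to tree automata. Every nonempty definable set of trees contains a regular tree, which can be computed.

Our aim is to show that, in a well-order, every element has a name consisting of a finite prefix followed by trees from one fixed finite set.

### 5.1. Types and sorts

Let $\operatorname{tp}(s,t)$ be the MSO theory of the overlay of $s$ and $t$, up to a fixed quantifier depth that suffices to determine $s\le t$ and $t\le s$. There are finitely many such *types*. We call $\operatorname{tp}(t,t)$ the *diagonal type* of $t$.

A context is now an infinite tree with one subtree removed. Two contexts are *aligned* if their holes are at the same node. Aligned pairs also have types, with the hole marked. The composition method [20] gives the following standard facts.

* **(T1)** Replacing the pair of subtrees at a node by a pair of the same type preserves the type of the whole pair.
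* **(T2)** The type of a finite or infinite concatenation of aligned pairs of contexts, with holes not at the root, depends only on the sequence of their types.

We write concatenation of types multiplicatively.

A *sort* $W$ is the set of all trees of some diagonal type, together with a total preorder $\le_W$ that has a least element and for which $\operatorname{tp}(s,t)$ determines whether $s\le_Wt$. There are finitely many sorts, and we can list them. For each sort $W$, choose a regular least element $o_W$.

Form a finite set $\mathcal K$ of regular trees as follows.

1. For all sorts $U,V$ and every set $F$ of types, include a regular member of $\{s\in V:\operatorname{tp}(s,o_U)\in F\}$, if this set is nonempty.
2. Let $u\in\{0,1\}^+$ have length at most the number of sorts, and let $e$ be a context type. If some context of diagonal type $e$ has its hole at a positive power of $u$, choose a regular such context $y_{u,e}$. Include its infinite iteration $y_{u,e}^{\,\omega}$.

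By Rabin's theorems, $\mathcal K$ is computable whether or not $L/{\approx}$ is a well-order.

### 5.2. Every branch reaches $\mathcal K$

Assume now that $L/{\approx}$ is a well-order, and fix $t\in L$. For a node $v$, write $t=C_v[t_v]$, where $t_v$ is the subtree at $v$. Let $W_v$ consist of the trees with the diagonal type of $t_v$, preordered by

$$s\le_{W_v}s'\iff C_v[s]\le C_v[s'].$$

By (T1), this is a sort, and its quotient is well-ordered. The *value* of a tree in $W_v$ is its ordinal position in that quotient. The value of the node $v$ is the value of $t_v$.

Let $a$ be the label of $v$, and take $s_0\in W_{v0}$ and $s_1\in W_{v1}$, of values $\xi$ and $\eta$. By (T1), the tree $a(s_0,s_1)$ belongs to $W_v$, and comparisons in either argument do not depend on the choice of the other. So its value is a function $f_v(\xi,\eta)$ that is strictly increasing in each argument. In particular,

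$$f_v(\xi,\eta)\ge\xi,\qquad\text{with equality only if }\eta=0, \tag{2}$$

and symmetrically in the other argument.

**Lemma 7.** *Every infinite branch contains a node $v$ such that $t_v$ is equivalent in $W_v$ to a member of $\mathcal K$.*

*Proof.* By (2), values do not increase along the branch. So they have a constant value $\gamma$ on a tail of it. Again by (2), every subtree hanging off this tail has value $0$.

*Case 1: two nodes $v,v'$ on the tail have the same sort $W$, but the branch continues from them with different sequences of directions.*

We may assume that it continues from $v$ with $u0$ and from $v'$ with $u1$. Put $V=W_{vu0}$ and $U=W_{v'u0}$. In $t_{v'}$, replace the subtree at $u0$, which has value $0$, by $o_U$. The resulting tree $t^*$ still has value $\gamma$ in $W$, so $t^*\approx_Wt_v$.

Write $t_v=D[t_{vu0}]$, where $D$ has its hole at $u0$. For $s\in V$,

$$s\approx_Vt_{vu0}\iff D[s]\approx_Wt_v\iff D[s]\approx_Wt^*.$$

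By (T1), the last condition depends only on $\operatorname{tp}(s,o_U)$. So the class of $t_{vu0}$ is one of the sets in clause 1, and it meets $\mathcal K$.

*Case 2: nodes of the same sort on the tail always have the same continuation.*

Then, from some node onwards, the branch is $u^\omega$, where $|u|$ is at most the number of sorts. By Ramsey's theorem, choose nodes $v_0,v_1,\dots$ down the branch, differing by powers of $u$, such that they all have the same sort $V$ and the segments of $t$ between any two of them have the same diagonal type $e$. Then $ee=e$.

Let $y=y_{u,e}$, with hole at $u^\ell$. Pass to a subsequence whose nodes differ by powers of $u^\ell$. Each segment is now aligned with a power of $y$, which also has diagonal type $e$. By Ramsey's theorem again, we may assume that all these aligned pairs have the same type $p$.

We use a mixing argument in the spirit of Kaiser, Rubin and Bárány [13]. Let $x_i$ be the segment from $v_i$ to $v_{i+1}$, and let $y_i$ be the aligned power of $y$. For $S\subseteq\mathbb N$, let $z_S$ be the infinite concatenation that uses $y_i$ for $i\in S$ and $x_i$ otherwise. All the $z_S$ have diagonal type $e^\omega$, and

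$$z_\emptyset=t_{v_0},\qquad z_{\mathbb N}=y^\omega\in\mathcal K.$$

In particular, they all belong to $V$.

Let $O$ be the set of odd numbers. If $S\subseteq S'\subseteq O$ and $S'\setminus S$ is infinite, then $ee=e$ and (T2) give

$$\operatorname{tp}(z_S,z_{S'})=(ep)^\omega.$$

So all these pairs compare in the same way in $V$. There is a $\mathbb Z$-indexed chain of subsets of $O$ with infinite differences. A strict comparison in either direction would therefore give an infinite descending sequence in $V$. Hence pairs in $V$ of type $(ep)^\omega$ are equivalent. In particular, $z_\emptyset\approx_Vz_O$.

The pair $(x_0[z_O],x_0[z_{\mathbb N}])$ has type $e(pe)^\omega=(ep)^\omega$, so its members are also equivalent in $V$. Since $W_{v_0}=W_{v_1}=V$, the map $s\mapsto x_0[s]$ preserves and reflects $\le_V$. Thus $z_O\approx_Vz_{\mathbb N}$. We conclude that $t_{v_0}\approx_Vy^\omega$. ∎

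### 5.3. Proof of Theorem C

A *code* is a finite full binary tree whose inner nodes carry letters and whose leaves carry members of $\mathcal K$. It *unfolds* to an infinite tree by substituting these members at the leaves.

Suppose $L/{\approx}$ is a well-order and $t\in L$. On each branch, cut at the first node given by Lemma 7. By König's lemma, the remaining prefix is finite. Replace each removed subtree by an equivalent member of $\mathcal K$. The functions $f_v$ show that the value at the root is unchanged. Hence

$$\text{every }t\in L\text{ is equivalent to the unfolding of a code.} \tag{3}$$

Now take any presentation of a linear order and compute $\mathcal K$. Its members are regular, so unfolding is MSO-definable, and (3) is decidable. If (3) fails, the order is not a well-order.

If (3) holds, pull $\le$ back to codes. The result is an MSO-definable relation on finite trees, so it is effectively regular. This is a tree-automatic presentation of the same order, and we can test it for well-foundedness. The remaining assertions follow from Theorems A and B and the tree-automaticity of all ordinals below $\omega^{\omega^\omega}$. ∎

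## 6. Heights are not computable

Transitivity forces the bound in Theorem A. Nevertheless, a transitive automatic relation can record the lengths of the finite walks of an arbitrary length-preserving automatic relation.

**Lemma 8.** *From a length-preserving regular relation $T$ on $\Gamma^*$, one can compute a word-automatic strict partial order $P_T$ in which comparable words have equal length and, for every $\ell\ge1$,*

$$P_T\text{ has a chain }w_0>w_1>\dots>w_\ell\iff\text{there is a walk }c_0\,T\,c_1\,T\cdots T\,c_\ell.$$

*Proof.* Take two new separator symbols $\mathsf a,\mathsf b$. The elements of $P_T$ are the words

$$w=u_1s_1\cdots u_rs_r,\qquad r\ge1,\quad u_i\in\Gamma^*,\quad s_i\in\{\mathsf a,\mathsf b\},\quad s_r=\mathsf b.$$

We call $u_i$ the content of *slot* $i$. The occurrences of $\mathsf b$ divide the slots into consecutive *blocks*. For $w'=u_1's_1'\cdots u_r's_r'$, put $w'<w$ if the following conditions hold.

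1. The separators of $w$ and $w'$ are at the same positions, and every $\mathsf b$ of $w$ is a $\mathsf b$ of $w'$.
2. Every block of $w$ contains two distinct blocks of $w'$: a *copy block*, in which $u_i'=u_i$ for every slot, and a *step block*, in which $u_i\,T\,u_i'$ for every slot.

A finite automaton can guess the two blocks and check these conditions. The relation is irreflexive because the number of blocks at least doubles.

For transitivity, let $w''<w'<w$. Condition 1 clearly holds for $w''$ and $w$. Every block of $w$ contains a copy block $B$ of $w'$. In turn, $B$ contains a copy block and a step block of $w''$ relative to $w'$. Since $w$ and $w'$ have the same contents on $B$, these are also a copy block and a step block relative to $w$. Thus $w''<w$.

Given a chain $w_0>\dots>w_\ell$, choose a block of $w_0$, a step block of $w_1$ inside it, a step block of $w_2$ inside that, and so on. The successive contents of any slot in the last block form a $T$-walk with $\ell$ steps.

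Conversely, take a walk $c_0,\dots,c_\ell$. Use $2^\ell$ slots, indexed lexicographically by $\sigma\in\{0,1\}^\ell$. In $w_j$, group the slots into blocks by their first $j$ bits, and give slot $\sigma$ the content $c_{\sigma_1+\dots+\sigma_j}$. Each block of $w_j$ splits into a copy block and a step block of $w_{j+1}$. Hence $w_0>\dots>w_\ell$. ∎

**Lemma 9.** *From a finite set of Wang tiles, one can compute a word-automatic well-founded partial order whose height is $\omega$ if the tiles tile the plane, and finite otherwise.*

*Proof.* Consider horizontally matching finite rows of tiles with one marked position. Put $c\,T\,c'$ if the rows have equal length, $c'$ fits on top of $c$, and the mark of $c'$ is one place to the right of the mark of $c$. This relation is regular.

Because of the mark, a walk with $\ell$ steps uses rows of length at least $\ell+1$. So such a walk exists iff the $(\ell+1)\times(\ell+1)$ square can be tiled. By compactness, there are arbitrarily long walks iff the plane can be tiled.

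In $P_T$, every element has only finitely many elements below it. So $P_T$ is well-founded of height at most $\omega$, and Lemma 8 gives the claim. ∎

**Proof of Theorem D.** For each $\ell$, having height at most $\ell$ is a first-order property and hence decidable. So finite height is a $\Sigma^0_1$ property. Hardness follows from Lemma 9, since tiling the plane is $\Pi^0_1$-complete [2]. ∎

A binary relation on words is *recognizable* if it is a finite union of products of regular languages. A *regular colouring* of a graph is a proper colouring with finitely many colours whose colour classes are regular. Barceló, Figueira and Morvan [1] proved that regular colourability is undecidable for each fixed number $k\ge2$ of colours. They left open the unrestricted problem and the equivalent problem of separation by a recognizable relation.

**Corollary 10.** *It is undecidable whether two word-automatic relations can be separated by a recognizable relation. For word-automatic graphs, each of the following is undecidable: having a regular colouring, having finite chromatic number, and having bounded clique size.*

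*Proof.* Take the order from Lemma 9 and its comparability graph.

If the height is finite, the sets $V_i$ of elements of rank $i$ are first-order definable and hence regular. They form a regular colouring, so the chromatic number and the clique size are finite. Moreover, $\bigcup_{i\ne j}V_i\times V_j$ is a recognizable relation that contains $<$ and is disjoint from equality.

If the height is $\omega$, the graph has arbitrarily large cliques, so it has no finite colouring. Any recognizable relation $S$ is a union of products of classes of some finite partition. Some class of that partition contains two elements $w'<w$. If $S$ contains $<$, it therefore contains $(w,w)$. So no recognizable relation separates $<$ from equality. ∎

## References

1. P. Barceló, D. Figueira, R. Morvan. Separating automatic relations. *MFCS 2023*. arXiv:2305.08727.
2. R. Berger. The undecidability of the domino problem. *Mem. Amer. Math. Soc.* 66 (1966).
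3. A. Blass, Y. Gurevich. Program termination and well partial orderings. *ACM Trans. Comput. Log.* 9(3) (2008).
4. T. Colcombet, C. Löding. Transforming structures by set interpretations. *Log. Methods Comput. Sci.* 3(2) (2007).
5. C. Delhommé. Automaticité des ordinaux et des graphes homogènes. *C. R. Math.* 339 (2004), 5–10.
6. C. Delhommé. Height of a superposition. *Order* 23 (2006).
7. O. Finkel, S. Todorčević. Automatic ordinals. arXiv:1205.1775.
8. M. Huschenbett. Word automaticity of tree automatic scattered linear orderings is decidable. *CiE 2012*. arXiv:1201.5070.
9. M. Huschenbett. The rank of tree-automatic linear orderings. *STACS 2013*. arXiv:1204.3048.
10. M. Huschenbett. *The Model-Theoretic Complexity of Automatic Linear Orders*. Dissertation, TU Ilmenau.
11. M. Huschenbett, A. Kartzow, J. Liu, M. Lohrey. Tree-automatic well-founded trees. *Log. Methods Comput. Sci.* 9(2:10) (2013).
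12. S. Jain, B. Khoussainov, P. Schlicht, F. Stephan. The isomorphism problem for tree-automatic ordinals with addition. arXiv:1810.13153.
13. Ł. Kaiser, S. Rubin, V. Bárány. Cardinality and counting quantifiers on omega-automatic structures. *STACS 2008*.
14. B. Khoussainov, M. Minnes. Model-theoretic complexity of automatic structures. *Ann. Pure Appl. Logic* 161 (2009), 416–426.
15. B. Khoussainov, S. Rubin, F. Stephan. Automatic linear orders and trees. *ACM Trans. Comput. Log.* 6(4) (2005).
16. D. Kuske. Isomorphisms of scattered automatic linear orders. arXiv:1204.5653.
17. D. Kuske, T. Weidner. Size and computation of injective tree automatic presentations. *MFCS 2011*.
18. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141 (1969); and *Automata on Infinite Objects and Church's Problem*, AMS, 1972.
19. J. G. Rosenstein. *Linear Orderings*. Academic Press, 1982.
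20. S. Shelah. The monadic theory of order. *Ann. of Math.* 102 (1975), 379–419.
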